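\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\la}{\langle\alpha,\LL\rangle}
\newcommand{\rf}[2]{\par\noindent\hangindent=.8cm\hangafter=1
  \textsc{#1} (#2).}

\newtheorem*{biggins}{Biggins' Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{\bf Biggins' Martingale Convergence Theorem\\
from the First Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biggins' criterion for the additive martingale of a branching random walk to
have a nonzero limit is proved by splitting the walk at its first generation
and applying Jensen's inequality. The proof needs neither a spine nor any
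limit theorem for random walks.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{2020 Mathematics Subject Classification.} Primary 60J80.}%
\footnotetext{\emph{Key words and phrases.} Branching random walk, additive
martingale, $L\log L$ condition.}}

A branching random walk on $\R$ is specified by the law of a random list
$\LL=(X_i)_{i=1}^L$ of real numbers, whose length $L$ may be any of
$0,1,\ldots,\infty$. Generation $0$ is a single particle at the origin. Every
particle receives its own independent copy of $\LL$ and has one child for each
entry, the entry being the position of the child relative to its parent. We
take $\LL$ itself to be the list of the first particle, and sums over $i$
always run over its children, $1\le i\le L$. As in Lyons (1997), $|\sigma|$ and
$S(\sigma)$ are the generation and the position of a particle $\sigma$, and $q$
is the probability that some generation is empty. The $\sigma$-field $\F_n$
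records the walk through generation $n$.

Given $\alpha\in\R$, put $\la:=\sum_i e^{-\alpha X_i}$ and $m(\alpha):=\E[\la]$.
Throughout, the walk is supercritical: $m(0)=\E[L]>1$, and hence $q<1$. When
$m(\alpha)$ is finite,
\[
W_n(\alpha):=m(\alpha)^{-n}\sum_{|\sigma|=n}e^{-\alpha S(\sigma)}
\]
is a nonnegative martingale of mean $1$, so it converges a.s.\ to some
$W(\alpha)$ with $\E[W(\alpha)]\le1$. Set
\[
m'(\alpha):=-\E\Bigl[\sum_i X_ie^{-\alpha X_i}\Bigr],
\]
a Lebesgue integral with respect to the intensity of $\LL$; thus $m'(\alpha)$
exists and is finite when $\E[\sum_i|X_i|e^{-\alpha X_i}]<\infty$. (The minus
sign is missing from the definition in the 1998 arXiv version of Lyons' paper,
but is used in the proof there.) Here is the theorem of Biggins (1977), in the
form given to it by Lyons.

\begin{biggins}
Let $\alpha\in\R$, let $m(\alpha)<\infty$, and let $m'(\alpha)$ exist and be
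finite. Each of these four statements implies the other three:
\begin{itemize}
\item[\rm(i)] $\P[W(\alpha)=0]=q$;
\item[\rm(ii)] $\P[W(\alpha)=0]<1$;
\item[\rm(iii)] $\E[W(\alpha)]=1$;
\item[\rm(iv)] $\E[\la\log^+\la]<\infty$ and
 $\alpha m'(\alpha)/m(\alpha)<\log m(\alpha)$.
\end{itemize}
\end{biggins}

\begin{remark}
Lyons points out that one may allow $m'(\alpha)$ to be infinite, provided that
$\alpha m'(\alpha)\ne-\infty$ when deducing (iv). The proof below has the same
scope. Alsmeyer and Iksanov (2009) give a criterion that assumes nothing about
$m'(\alpha)$.
\end{remark}

\begin{remark}
Biggins' proof is analytic. The proof now in general use (see Shi (2015)) is
that of Lyons (1997), which builds on Lyons, Pemantle and Peres (1995a). It
constructs a measure on trees with a distinguished ray, or spine, and appeals
to the dichotomy between absolute continuity and singularity for martingale
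densities. The spine is then analyzed by the strong law of large numbers and
the Borel--Cantelli lemma, with the Chung--Fuchs theorem for the case of
equality in (iv). For constant $L$ and i.i.d.\ displacements, there is also
Kahane's proof, which estimates $p$th moments in the first-generation
decomposition and lets $p\uparrow1$; see Kahane and Peyri\`ere (1976) or
Heurteaux (2014).
\end{remark}

We too work from the first-generation decomposition. Our argument for the
equivalence of (i), (ii) and (iii) is standard. For the sufficiency of (iv),
the idea is that of Benjamini and Schramm (2009), Lemma A.1, who treat dyadic
cascades by applying Jensen's inequality in a recursion for
$\E[W_n\log W_n]$; here it is carried out for an arbitrary $\LL$. For
necessity, we read both parts of (iv) off a single identity, \eqref{balance}
below, with no division into cases. That identity is an instance of the fact
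that the difference of two identically distributed variables has mean zero as
soon as its negative part is integrable, which Lyons, Pemantle and Peres
(1995b), Lemma 6.2, used in computing dimensions of measures on Galton--Watson
trees. The weights in it are those of the first step of Peyri\`ere's measure,
and size-biasing the decomposition is a familiar device from Durrett and
Liggett (1983). I have not seen the identity used to derive (iv). None of the
results just mentioned is assumed in what follows.

\begin{proof}
We drop $\alpha$ from $W_n(\alpha)$ and $W(\alpha)$, and put
$A_i:=e^{-\alpha X_i}/m(\alpha)>0$. Then $\sum_iA_i=W_1$ has mean $1$, and
\[
\gamma:=\E\Bigl[\sum_iA_i\log A_i\Bigr]
=\frac{\alpha m'(\alpha)}{m(\alpha)}-\log m(\alpha),
\]
with absolute convergence. So (iv) says that $\E[W_1\log^+W_1]<\infty$ and
$\gamma<0$.

Let $W_k^{(\sigma)}$ be the martingale formed from the descendants of $\sigma$,
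with positions measured from $S(\sigma)$, and let $W^{(\sigma)}$ be its limit.
Given $\F_n$, the martingales belonging to the particles of generation $n$ are
independent copies of the original one, and
\begin{equation}\label{split}
W_{n+k}=\sum_{|\sigma|=n}\frac{e^{-\alpha S(\sigma)}}{m(\alpha)^n}\,
W_k^{(\sigma)},
\qquad
W=\sum_{|\sigma|=n}\frac{e^{-\alpha S(\sigma)}}{m(\alpha)^n}\,W^{(\sigma)}
\quad\text{a.s.}
\end{equation}
The first equation holds by definition. In the second, Fatou's lemma gives
``$\ge$'', and both sides have the finite mean $\E[W]$.

By \eqref{split}, $\E[W\mid\F_n]=\E[W]\,W_n$, while
$\P[W>0\mid\F_n]\ge\P[W>0]$ whenever generation $n$ is nonempty. As
$n\to\infty$, the two conditional expectations tend a.s.\ to $W$ and to
$\I{W>0}$, by L\'evy's martingale convergence theorem. Thus $W=\E[W]\,W$ a.s.,
and $\I{W>0}\ge\P[W>0]$ a.s.\ on survival. Since $W=0$ on extinction, (ii)
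implies both (iii) and (i). Each of these in turn implies (ii), the latter
because $q<1$.

\medskip
Now assume (iii); we derive (iv). Write $B_i:=A_iW^{(i)}$, so that
$W=\sum_iB_i$ and $\E[B_i\mid\F_1]=A_i$. Terms with $B_i=0$ are omitted from
all sums weighted by $B_i$; in the remaining terms, $W$ and $W^{(i)}$ are
positive. For every $t>0$,
\[
\E\Bigl[\sum_iB_i\I{W>t}\Bigr]=\E\bigl[W\I{W>t}\bigr]
=\E\Bigl[\sum_iB_i\I{W^{(i)}>t}\Bigr],
\]
where the second equality comes from conditioning its right side on $\F_1$.
These quantities are finite, so we may cancel the part in which $W$ and
$W^{(i)}$ both exceed $t$:
\[
\E\Bigl[\sum_iB_i\I{W^{(i)}\le t<W}\Bigr]
=\E\Bigl[\sum_iB_i\I{W\le t<W^{(i)}}\Bigr].
\]
Integration over $(0,\infty)$ against $dt/t$ yields
\begin{equation}\label{balance}
\E\Bigl[\sum_iB_i\log^+\frac{W}{W^{(i)}}\Bigr]
=\E\Bigl[\sum_iB_i\log^+\frac{W^{(i)}}{W}\Bigr].
\end{equation}
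Because $W/W^{(i)}\ge A_i$, the right side is at most
$\E[\sum_iA_i\log^+(1/A_i)]<\infty$. We may therefore subtract it from the
left side, and obtain
\[
0=\E\Bigl[\sum_iB_i\log\frac{W}{W^{(i)}}\Bigr]
>\E\Bigl[\sum_iB_i\log A_i\Bigr]=\gamma .
\]
The inequality is strict since $W/W^{(1)}>A_1$ on the event that $L\ge2$ and
$B_1,B_2>0$, whose probability is $\P[L\ge2]\,\P[W>0]^2>0$.

For the other part of (iv), take $K$ so large that $c:=\E[W\I{W\le K}]>0$, and
let $V:=\sum_iB_i\I{W^{(i)}\le K}$. Then $V\le W$ and $\E[V\mid\F_1]=cW_1$.
Keep only the terms with $W^{(i)}\le K$ on the left side of \eqref{balance},
and apply Jensen's inequality to the convex function $x\log^+(x/K)$:
\[
\infty>\E\Bigl[\sum_iB_i\log^+\frac{W}{W^{(i)}}\Bigr]
\ge\E\Bigl[V\log^+\frac VK\Bigr]
\ge\E\Bigl[cW_1\log^+\frac{cW_1}K\Bigr].
\]
Hence $\E[W_1\log^+W_1]<\infty$, and (iv) holds.

\medskip
Finally, assume (iv); we derive (ii). For $x\ge0$, define
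\[
g(x):=\E\Bigl[\sum_iA_i\log\frac{1+W_1+A_ix}{1+x}\Bigr].
\]
As $x$ goes from $0$ to $\infty$, the fraction decreases from $1+W_1$ to $A_i$.
By monotone convergence, $g$ decreases from
$g(0)=\E[W_1\log(1+W_1)]<\infty$ to $\gamma<0$. Consequently, there are
constants $\varepsilon,C,M\in(0,\infty)$ with
$g(x)\le-\varepsilon+C\I{x\le M}$ for all $x\ge0$.

Let $h_n:=\E[W_n\log(1+W_n)]\ge0$. By \eqref{split},
$W_{n+1}=\sum_iA_iW_n^{(i)}$; in particular, given $\F_1$ and $W_n^{(i)}$, the
mean of $W_{n+1}$ is at most $W_1+A_iW_n^{(i)}$. Applying Jensen's inequality
to the logarithm, separately for each $i$, and then using the independence of
$W_n^{(i)}$ from $\F_1$, we get
\begin{align*}
h_{n+1}&=\E\Bigl[\sum_iA_iW_n^{(i)}\log(1+W_{n+1})\Bigr]\\
&\le\E\Bigl[\sum_iA_iW_n^{(i)}\log\bigl(1+W_1+A_iW_n^{(i)}\bigr)\Bigr]\\
&=\E\bigl[W_n\bigl(\log(1+W_n)+g(W_n)\bigr)\bigr]\\
&\le h_n-\varepsilon+C\,\E\bigl[W_n\I{W_n\le M}\bigr].
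\end{align*}
Since $h_0=\log2$, every $h_n$ is finite. If $W$ were $0$ a.s., the last
expectation would tend to $0$ by bounded convergence, forcing
$h_n\to-\infty$. But $h_n\ge0$, so (ii) holds.
\end{proof}

\bigskip
\begin{center}\bf REFERENCES\end{center}
\begingroup\small\frenchspacing

\rf{Alsmeyer, G. {\rm and} Iksanov, A.}{2009} A log-type moment result for
perpetuities and its application to martingales in supercritical branching
random walks, \emph{Electron. J. Probab.} \textbf{14}, 289--313.

\rf{Benjamini, I. {\rm and} Schramm, O.}{2009} KPZ in one dimensional random
geometry of multiplicative cascades, \emph{Comm. Math. Phys.} \textbf{289},
653--662; arXiv:0806.1347.

\rf{Biggins, J. D.}{1977} Martingale convergence in the branching random walk,
\emph{J. Appl. Probab.} \textbf{14}, 25--37.

\rf{Durrett, R. {\rm and} Liggett, T. M.}{1983} Fixed points of the smoothing
transformation, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{64}, 275--301.

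\rf{Heurteaux, Y.}{2014} An introduction to Mandelbrot cascades,
arXiv:1408.6944.

\rf{Kahane, J.-P. {\rm and} Peyri\`ere, J.}{1976} Sur certaines martingales de
Benoit Mandelbrot, \emph{Adv. in Math.} \textbf{22}, 131--145.

\rf{Lyons, R.}{1997} A simple path to Biggins' martingale convergence for
branching random walk, in \emph{Classical and Modern Branching Processes}, IMA
Vol. Math. Appl. \textbf{84}, Springer, New York, 217--221.

\rf{Lyons, R., Pemantle, R. {\rm and} Peres, Y.}{1995a} Conceptual proofs of
$L\log L$ criteria for mean behavior of branching processes, \emph{Ann.
Probab.} \textbf{23}, 1125--1138.

\rf{Lyons, R., Pemantle, R. {\rm and} Peres, Y.}{1995b} Ergodic theory on
Galton--Watson trees: speed of random walk and dimension of harmonic measure,
\emph{Ergodic Theory Dynam. Systems} \textbf{15}, 593--619.

\rf{Shi, Z.}{2015} \emph{Branching Random Walks}, Lecture Notes in Math.
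\textbf{2151}, Springer, Cham.

\endgroup
\end{document}
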